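\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\title{Texture zeros from Abelian family symmetries:\\
the smallest group and the smallest scalar sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $\Z_{10}$ family symmetry, six Higgs doublets, and two
scalar singlets suffice to enforce any set of non-singular textures in
the quark and lepton mass matrices of the three-family type~I seesaw
model, and that none of the numbers 10, 6, and 2 can be lowered. With
$\Z_{14}$ the same numbers of scalars cover the singular textures too.
For Dirac neutrinos the optimal number of doublets is four. The general
construction known so far uses a group of order 24 and, for the leptons
alone, up to 18 doublets and six singlets. We illustrate our constructions
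with two textures which require the maximal number of doublets.
\end{abstract}

Setting some entries of the fermion mass matrices to zero is an old way of
obtaining relations among masses and mixing parameters~\cite{review}.
Grimus, Joshipura, Lavoura, and Tanimoto~\cite{tex0}, see also~\cite{talk},
proved that every choice of such texture zeros can be derived from an
Abelian symmetry of a renormalizable model. They introduce one scalar
multiplet per non-zero entry. For the leptons of the seesaw model this means
up to 18 Higgs doublets and six singlets, and the group is
$\Z_{12}\times\Z_2$. They found savings in special cases but left open
how few scalars are needed in general. Later work has classified the
Abelian Yukawa sectors with two or more
doublets~\cite{ferreira,serodio,ivanov} and has found minimal realizations
of particular textures~\cite{low,felipe}; a recent alternative replaces the
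group by non-invertible selection rules~\cite{noninv}. To our knowledge,
the bounds for Abelian groups which hold for all textures are still those
of~\cite{tex0}. Here we determine the optimal ones. Calling a texture
non-singular if its determinant does not vanish identically, we prove:
\begin{enumerate}
\item[(i)] \emph{Every set of non-singular textures of $M_u$, $M_d$,
$M_\ell$, and $M_D$, together with any texture of $M_R$, can be enforced by
$\Z_{10}$ with at most six Higgs doublets and two scalar singlets.}
\item[(ii)] \emph{Each of these numbers is optimal. No Abelian group with
fewer than ten elements enforces all non-singular textures, however many
doublets and singlets are used. Some non-singular textures need six
doublets, and some need two singlets, whatever the Abelian group.}
\item[(iii)] \emph{With $\Z_{14}$, six doublets and two singlets suffice
for all textures, singular or not.}
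\item[(iv)] \emph{For Dirac neutrinos, four doublets suffice for all
textures and three do not. The group can be taken to be $\Z_7$ for
non-singular textures and $\Z_9$ in general.}
\end{enumerate}

We work with three families and with the leptonic Yukawa Lagrangian
\begin{align}
\mathcal{L}_Y = &-\sum_{a,b}\sum_k \left(
\Gamma^k_{ab}\,\bar\ell_{Ra}\phi_k^\dagger D_{Lb}
+\tilde\Gamma^k_{ab}\,\bar\nu_{Ra}\tilde\phi_k^\dagger D_{Lb}\right)
\nonumber\\
&-\frac12\sum_{a,b}\Big[\mu_{ab}+\sum_j\big(Y^j_{ab}\chi_j
+Y'^j_{ab}\chi_j^*\big)\Big]\bar\nu_{Ra}C\bar\nu_{Rb}^T+\mbox{H.c.},
\end{align}
where $\tilde\phi_k=i\tau_2\phi_k^*$. All terms invariant under the Abelian
group $\G$ are present, including bare masses and couplings to the
$\chi_j^*$~\cite{low}. Scalars without a vacuum expectation value (VEV) do
not contribute to the mass matrices and are omitted. We write charges
additively and, for finite $\G$, identify the group of charges with $\G$.
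Let $l_a$, $n_a$, and $d_a$ be the charges of $\bar\ell_{Ra}$,
$\bar\nu_{Ra}$, and $D_{La}$. Let $H$ be the set of charges of the
$\tilde\phi_k$, and let $S=-S$ consist of $0$ and the charges of the
$\chi_j$ and $\chi_j^*$. A set of textures is \emph{enforced} if
\begin{equation}\label{rules}
\begin{aligned}
(M_D)_{ab}\neq0 &\;\Leftrightarrow\; n_a+d_b\in H,\\
(M_\ell)_{ab}\neq0 &\;\Leftrightarrow\; l_a+d_b\in -H,\\
(M_R)_{ab}\neq0 &\;\Leftrightarrow\; n_a+n_b\in S.
\end{aligned}
\end{equation}
The quark matrices $M_u$ and $M_d$ obey the same rules as $M_D$ and
$M_\ell$, respectively. The number of doublets needed is $|H|$. Note that
the shift
\begin{equation}\label{shift}
n_a\to n_a+t,\qquad l_a\to l_a+t,\qquad d_a\to d_a-t
\end{equation}
affects only $M_R$.

The basic idea is to treat a Dirac mass matrix row by row instead of entry
by entry. We write a row as a word of three binary digits, with 1 for a
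non-zero entry, and call the number of ones its weight. For a charge $g$,
let $w(g)$ be the word whose $b$-th digit is 1 if and only if $g+d_b\in H$,
and let $\bar w(g)$ be defined in the same way with $-H$. The rows of $M_D$
are the $w(n_a)$ and those of $M_\ell$ are the $\bar w(l_a)$. If $w$ and
$\bar w$ take all values, any row is obtained by choosing the charge of one
right-handed fermion. In two situations it is enough to inspect $w$:
\begin{equation}\label{crit}
\begin{aligned}
(d_1,d_2,d_3)=(0,e,2e) &\;\Rightarrow\;
\bar w(g) \mbox{ is } w(-g-2e) \mbox{ read backwards},\\
H=h-H \mbox{ for some charge } h &\;\Rightarrow\; \bar w(g)=w(g+h).
\end{aligned}
\end{equation}
Cyclic strings which contain all words of a given length go back to
de~Bruijn~\cite{debruijn}; for words read at non-consecutive positions
see~\cite{combs}.

\paragraph{Construction 1: Dirac neutrinos.}
We take $\G=\Z_7$, $(d_1,d_2,d_3)=(0,1,2)$, and $H=\{0,1,2,4\}$. Then
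\begin{equation}
w(0),\ldots,w(6)=111,\ 110,\ 101,\ 010,\ 100,\ 001,\ 011
\end{equation}
are all the non-zero words. With the same $d_b$ and $H$ in $\Z_9$ all eight
words occur. We give the quark doublets the charges $d_b$ as well. By
Eq.~(\ref{crit}), these four Higgs doublets then produce any rows in all
four Dirac matrices. Since the order of $\G$ is odd, at most six values of
$t$ in Eq.~(\ref{shift}) make some $n_a+n_b$ vanish. Any other $t$ forbids
the bare Majorana masses. This proves the existence part of~(iv).

This construction gives equal charges to equal rows of $M_D$. In the seesaw
model $M_R$ may forbid that, and more work is required.

\paragraph{Construction 2: the seesaw model.}
We take $\G=\Z_m\times\Z_2\cong\Z_{2m}$, with $m=5$ for~(i) and $m=7$
for~(iii), and put $e=(1,0)$ and $\tau=(0,1)$. We call a choice of the
$d_b$ and of $H$ \emph{complete} if $w$ and $\bar w$ both take all non-zero
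values and, for $m=7$, also the value $000$. A complete choice
accommodates $M_\ell$, $M_u$, and $M_d$ as before, so that only $M_D$ and
$M_R$ remain. For $\{a,b,c\}=\{1,2,3\}$ we define six arrangements of the
neutrino charges, all invariant under the shift~(\ref{shift}):
\begin{equation}
\begin{aligned}
\mathrm{P}_c:&\quad n_a-n_b=\tau, && n_c\neq n_a,\,n_b;\\
\mathrm{A}_c:&\quad n_a+n_b=2n_c, && n_a-n_c\neq 0,\,\tau.
\end{aligned}
\end{equation}
We show first that every texture of $M_R$ follows from one of these
arrangements, and then that $M_D$ can be adapted to that arrangement.

\paragraph{Step 1: two singlets for $M_R$.}
\emph{For every texture of $M_R$ there is an arrangement such that any
charges $n_a$ in this arrangement enforce the texture, after a suitable
shift, with at most two singlets.}

Suppose first that $M_R$ has no zeros, or that its only zeros are two
diagonal entries, say (22) and (33). We take $\mathrm{A}_1$ and shift to
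$(n_1,n_2,n_3)=(0,k,-k)$. The entries (11) and (23) are neutral, (12) and
(13) have charges $\pm k$, and (22) and (33) have charges $\pm2k$. The order
of $k$ is $m$ or $2m$, hence $2k\notin\{0,\pm k\}$. One singlet with charge
$k$ gives the texture with two zeros, and a second one with charge $2k$
gives the texture without zeros. In the latter case $\mathrm{A}_2$ and
$\mathrm{A}_3$ serve equally well.

Now consider any other texture. Two of the diagonal entries are both zero
or both non-zero; we number the neutrinos such that these are (22) and
(33). If $M_R$ has exactly one zero and it is off the diagonal, we choose
the numbering such that it is (23). We take $\mathrm{P}_1$. After
exchanging 2 and 3 if necessary, $n_1-n_2=(k,0)$ with $k\neq0$. Since $m$ is
an odd prime, we may rescale all $\Z_m$ charges to get $k=1$, and then shift
to $2n_2=(z,0)$ with any $z\in\Z_m$. This gives
\begin{equation}\label{sums}
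(n_a+n_b)=\begin{pmatrix}
(z+2,0)&(z+1,0)&(z+1,1)\\
(z+1,0)&(z,0)&(z,1)\\
(z+1,1)&(z,1)&(z,0)
\end{pmatrix}.
\end{equation}
The $\Z_2$-even entries are obtained as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
pattern of (22), (12), (11) & 000&100&010&001&110&101&011&111\\ \hline
$z$ & $1$&$0$&$-1$&$-2$&$0$&$0$&$-2$&$-1$\\
charge of the singlet & none&none&none&none&$e$&$2e$&$e$&$e$
\end{tabular}
\end{center}
In every column $2z+1\neq0$. The charges of the odd entries (23) and (13)
are therefore neither equal nor opposite, and each of these entries can be
switched on by one singlet. The total exceeds two only if (23), (13), and
at least two of (22), (12), (11) are non-zero. The textures with no zero and
with zeros only at (22) and (33) have been treated above, and a single zero
at (12) is excluded by our numbering. There remains a single zero at (11).
Here we take $z=-1/2$ and two singlets with charges $(1/2,0)$ and
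$(1/2,1)$, where fractions are evaluated in $\Z_m$. These allow all entries
of Eq.~(\ref{sums}) except (11), because $3/2\notin\{0,\pm1/2\}$.

\paragraph{Step 2: six doublets for $M_D$.}
\emph{Let the texture of $M_D$ be non-singular if $m=5$, and arbitrary if
$m=7$. For each of the six arrangements there is a complete choice with
$|H|\le6$ and there are charges $n_a$ in this arrangement which enforce the
texture. The only possible exception is $\mathrm{A}_c$ when row $c$ is
$111$ and the other two rows are $111$ and $000$.}

The columns of $M_D$ may be permuted freely, since relabelling the $d_b$
preserves completeness. We begin with $(d_1,d_2,d_3)=(0,e,2e)$. Then $H$ is
described by two cyclic binary strings of length $m$, one for each $\Z_2$
charge, and the $w(g)$ are their substrings of length three. We use the
following strings, whose words are listed in the order of their positions.
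\begin{center}
\small
\begin{tabular}{c|ll|ll}
 & \multicolumn{2}{c|}{$m=5$} & \multicolumn{2}{c}{$m=7$}\\ \hline
$X$ & 11100: & 111, 110, 100, 001, 011
    & 1110000: & 111, 110, 100, 000, 000, 001, 011\\
$Y$ & 11010: & 110, 101, 010, 101, 011
    & 1101000: & 110, 101, 010, 100, 000, 001, 011\\
$Z$ & 10100: & 101, 010, 100, 001, 010
    & 1010000: & 101, 010, 100, 000, 000, 001, 010\\
$W$ & 11110: & 111, 111, 110, 101, 011
    & 1111000: & 111, 111, 110, 100, 000, 001, 011\\
$U$ & & & 1110100: & 111, 110, 101, 010, 100, 001, 011\\
$V$ & & & 1010100: & 101, 010, 101, 010, 100, 001, 010
\end{tabular}
\end{center}
The pairs $XY$, $XZ$, $WZ$ and, for $m=7$, also $UZ$ and $XV$ are complete
and have at most six ones. This remains true if one of the strings is
rotated.

We say that row $c$ can be \emph{isolated} if, after a permutation of the
columns, it is a word of one string of such a pair, while the other two
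rows occur at two different positions $\alpha$ and $\beta$ of the other
string. In that case $n_a=(\alpha,0)$, $n_b=(\beta,0)$, and $n_c=(x,1)$,
where $x$ can be given any value by rotating the first string. The values
$x=(\alpha+\beta)/2$, $\beta$, and $\alpha$ yield $\mathrm{A}_c$,
$\mathrm{P}_a$, and $\mathrm{P}_b$, respectively.

Let $r$ be the row to be isolated, and let $p$ and $q$ be the other two.
\begin{itemize}
\item $p\neq q$ and $r\neq111$. Up to a column permutation, $\{p,q\}$ is
one of $\{111,110\}$, $\{111,100\}$, $\{110,011\}$, $\{110,100\}$,
$\{110,001\}$, $\{100,001\}$, or, for $m=7$, it consists of $000$ and one of
$111$, $110$, $100$. All of these occur in $X$. We put $r$ in $Y$ if it has
weight two, and in $Z$ otherwise.
\item $p\neq q$, $r=111$, and $p,q\neq111$. We put $r$ in $X$. Up to a column
permutation, $\{p,q\}$ occurs in $Y$ if one of the two has weight two, and in
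$Z$ otherwise.
\item $p=q=111$ and $r\neq111$. We put $p,q$ in $W$, and $r$ in $Z$ after a
column permutation.
\item $p=q$ of weight two, say $101$, and $r\neq010,\,101$. We put $p,q$ in
$Y$ for $m=5$ and in $V$ for $m=7$, and $r$ in $X$.
\item $p=q$ of weight one, say $010$, which requires $m=7$. We put $p,q$ in
$Z$, and $r$ in $U$ or, if $r=000$, in $X$.
\item $p=q=000$, which requires $m=7$. We put $p,q$ in $Z$, and $r$ in $X$
after a column permutation.
\end{itemize}
This leaves three types of matrices in which not every row has been
isolated.

\emph{(a) The rows are $101$, $101$, $010$.} Either row $101$ can be
isolated. Hence the only arrangement still missing is $\mathrm{A}_c$ with
row $c$ equal to $010$. It is provided by the consecutive words $101$, $010$,
$101$ of $Y$ for $m=5$, or of $V$ for $m=7$, with $X$ as second string.

\emph{(b) Two rows are $111$.} The third row can be isolated unless it is
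$111$ too. In either case we still need $\mathrm{P}_c$ with rows $a$ and $b$
equal to $111$, and $\mathrm{A}_c$ with rows $a$ and $c$ equal to $111$.
For the former we take
\begin{equation}\label{ladder}
(d_1,d_2,d_3)=(0,\tau,e),\qquad H=\{-e,\,0,\,\tau,\,e,\,e+\tau,\,2e\}=e-H.
\end{equation}
Then $w(0)=w(\tau)=111$, and all eight words occur at other charges:
\begin{center}
\begin{tabular}{c|cccccccc}
$g$ & $e$&$e+\tau$&$2e$&$2e+\tau$&$-e$&$-e+\tau$&$-2e$&$-2e+\tau$\\ \hline
$w(g)$ & 111&110&100&010&101&011&001&000
\end{tabular}
\end{center}
For the latter we write $\G=\Z_{2m}$ and take
\begin{equation}\label{line}
(d_1,d_2,d_3)=(0,1,2),\qquad H=\{0,1,2,3,4,6\}.
\end{equation}
The words $w(-2),\ldots,w(7)$ are $001$, $011$, $111$, $111$, $111$, $110$,
$101$, $010$, $100$, $000$. The charges $(n_a,n_c,n_b)=(0,1,2)$, $(1,2,3)$,
and $(2,0,-2)$ give a row $b$ of weight three, two, and one, respectively.
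Weight zero is the stated exception. Both~(\ref{ladder}) and~(\ref{line})
are complete by Eq.~(\ref{crit}).

\emph{(c) All three rows are the same word of weight two,} which requires
$m=7$. For $\mathrm{A}_c$ we take $\G=\Z_{14}$, $(d_1,d_2,d_3)=(0,1,2)$, and
$H=\{0,2,4,6,7,8\}$. Then $w(0)=w(2)=w(4)=101$, and the other seven words
occur at $g=1,5,6,7,8,9,12$. For $\mathrm{P}_c$ we take
$(d_1,d_2,d_3)=(0,\tau,e)$ and $H=\{-e,0,\tau,e,3e,3e+\tau\}$. Then
$w(3e)=w(3e+\tau)=w(\tau)=110$. At $g=je$ and $je+\tau$ with $j=-2,-1,0,1$
one finds $001$, $000$, $101$, $011$, $111$, $110$, $100$, $010$. These words
involve only $\Z_7$ charges between $-2$ and $2$, where $H$ and $-H$ agree.
Hence $\bar w$ takes the same eight values, and Step~2 is finished.

\medskip
To prove~(i) and~(iii) we choose the arrangement by Step~1, realize $M_D$ by
Step~2, perform the shift, and finally fix the charges of the remaining
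right-handed fermions by completeness. The exception of Step~2 arises only
for $m=7$ and only for the two kinds of $M_R$ which use $\mathrm{A}_c$. If
$M_R$ has no zeros, we avoid it by taking for $c$ the vanishing row of
$M_D$. Otherwise, after renumbering, the zeros of $M_R$ are (22) and (33),
and the rows of $M_D$ are $111$, $111$, $000$. Then we use
Eq.~(\ref{line}) in $\Z_{14}$ with $(n_1,n_2,n_3)=(0,1,9)$ and shift by
$t=1$. The entries (11), (12), (13), (23) get the charges $2$, $3$, $-3$,
$-2$, whereas (22) and (33) get $4$ and $6$. Two singlets with charges $2$
and $3$ complete the construction.

\medskip
Let us now turn to the lower bounds. They concern the leptons alone, and
the group is an arbitrary Abelian group unless it is specified. We write
$\mathcal{N}=\{n_1,n_2,n_3\}$ and $\mathcal{D}=\{d_1,d_2,d_3\}$, and use
repeatedly that different rows, or different columns, of a texture require
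different charges. In particular, a diagonal $M_R$ with non-zero diagonal
entries implies
\begin{equation}\label{noap}
n_a\neq n_b\quad\mbox{and}\quad n_a+n_b\neq2n_c
\qquad\mbox{for } \{a,b,c\}=\{1,2,3\}.
\end{equation}

\paragraph{Three doublets are not enough for Dirac neutrinos.}
Let $M_\ell$ be diagonal and let (23) be the only zero of $M_D$. The $d_b$
are distinct, so $|H|\le3$ implies $H=n_1+\mathcal{D}$. With
$t=n_2-n_1\neq0$, the second row of $M_D$ gives $d_1+t=d_i$ and $d_2+t=d_j$,
where $(i,j)$ is $(2,1)$, $(2,3)$, or $(3,1)$. Hence $2d_1=2d_2$,
$2d_2=d_1+d_3$, or $2d_1=d_2+d_3$. In each case $2d_a=d_b+d_c$ for some $a$
and some $b,c\neq a$, possibly with $b=c$. Now $(M_\ell)_{aa}\neq0$ means
$l_a+n_1=-d_a-d_f$ for some $f$. This also allows the entry $(af)$, so
$f=a$. But then $l_a+n_1=-d_b-d_c$, which allows the entry $(ab)$, a
contradiction. This completes the proof of~(iv).

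\paragraph{Five doublets are not enough for the seesaw model.}
Let $M_D$ have no zeros, let $M_R$ be diagonal, and let the three columns of
$M_\ell$ have different patterns. We claim that $|H|\le5$ implies one of
the following:
\begin{enumerate}
\item[($\alpha$)] all rows of $M_\ell$ with weight one are the same word;
\item[($\beta$)] the charge group contains $\Z_2\times\Z_2$, and no row of
$M_\ell$ has weight two.
\end{enumerate}

Indeed, $H$ contains the three translates $\mathcal{N}+d_b$. If any two of
them had at most one common element, their union would have at least
$9-3=6$ elements. Hence some difference of two $d_b$, call it
$\sigma\neq0$, can be written in two ways as a difference of two $n_a$.
With only three indices available, the two representations are either
$n_a-n_c=n_c-n_b$, which is forbidden by Eq.~(\ref{noap}), or
$n_a-n_b=n_b-n_a$. Thus $2\sigma=0$. The conditions on $M_D$ and $M_\ell$,
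as well as Eq.~(\ref{noap}), allow us to translate $\mathcal{N}$ and
$\mathcal{D}$ independently if we adjust $H$ and the $l_a$. We may therefore
assume $\mathcal{N}=\{0,\sigma,x\}$ and $\mathcal{D}=\{0,\sigma,y\}$. Then
$H$ contains $0,\sigma,x,x+\sigma,y,y+\sigma$, and $|H|\le5$ forces
$y\in\{x,x+\sigma\}$. Translating $\mathcal{D}$ by $\sigma$ if necessary,
we get $y=x$ and
\begin{equation}\label{five}
H\supseteq\{0,\ \sigma,\ x,\ x+\sigma,\ 2x\},
\end{equation}
where $2x\neq\sigma$ by Eq.~(\ref{noap}). Up to the order of the columns, a
row of $M_\ell$ records which of $g$, $g+\sigma$, $g-x$ lie in $H$, with
$g=-l_a$.

If $2x\neq0$, the five elements in~(\ref{five}) are distinct and exhaust
$H$. Exactly one of $g$ and $g+\sigma$ lies in $H$ only for $g=2x$ or
$2x+\sigma$, and then $g-x\in H$. The words $100$ and $010$ are thus absent,
which is~($\alpha$). If $2x=0$, then $K=\{0,\sigma,x,x+\sigma\}$ is a
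subgroup $\Z_2\times\Z_2$, and $H$ has at most one element outside $K$. The
three charges $g$, $g+\sigma$, $g-x$ lie in one coset of $K$, so the weight
is three or at most one. This is~($\beta$).

It follows that the non-singular textures
\begin{equation}\label{hard}
M_\ell\sim\begin{pmatrix}\times&0&0\\0&\times&0\\0&\times&\times\end{pmatrix},
\quad
M_D\sim\begin{pmatrix}\times&\times&\times\\\times&\times&\times\\
\times&\times&\times\end{pmatrix},
\quad
M_R\sim\begin{pmatrix}\times&0&0\\0&\times&0\\0&0&\times\end{pmatrix}
\end{equation}
need at least six doublets.

\paragraph{One singlet is not enough.}
Let $M_D$ be diagonal, so that the $n_a$ are distinct, and let (11) be the
only zero of $M_R$. With at most one singlet, $|S|\le3$. The second and
third rows of $M_R$ then give $S=n_2+\mathcal{N}=n_3+\mathcal{N}$. Being
invariant under a non-zero translation, $\mathcal{N}$ is a coset of a
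subgroup of order three. Therefore $2n_1=n_2+n_3\in S$, and the entry (11)
is allowed.

\paragraph{Nine group elements are not enough.}
We go through all Abelian groups of order at most nine.

\emph{Odd order.} We show that $M_R$ cannot be diagonal and non-singular.
If it were, no sum of four charges $n_a$, with indices not all equal, could
vanish. For such a sum is either $2n_a+(n_b+n_c)$ with $b\neq c$, whose
vanishing would put $n_b+n_c$ into $S$, or $2(n_a+n_b)$ with $a\neq b$, whose
vanishing would allow an off-diagonal bare mass. Now Eq.~(\ref{noap}) has no
solution in the trivial group, in $\Z_3$, or in $\Z_5$. In $\Z_7$ and
$\Z_9$ it implies that some difference of the $n_a$ is invertible. Up to a
translation and multiplication by a unit, $\mathcal{N}$ is then
$\{0,1,x\}$, with $x=3,5$ in $\Z_7$ and $x=3,4,6,7$ in $\Z_9$. All these
sets are equivalent to $\{0,1,3\}$: use $g\to1-g$ and, in $\Z_9$, also
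$g\to4-4g$. The sums in question for $\{0,1,3\}$ are $1,2,\ldots,10$. They
cover the group, a property unaffected by translations and units, so one of
the original sums vanishes. In $\Z_3\times\Z_3$, Eq.~(\ref{noap}) makes
$\mathcal{N}$ a translate of $\{0,e_1,e_2\}$ with independent $e_1$ and
$e_2$. The sums include $3e_1=0$ and all other $ie_1+je_2$ with
$0\le i,j\le2$, so they cover the group again.

\emph{$\Z_2$, $\Z_2\times\Z_2$, and $\Z_2\times\Z_2\times\Z_2$.} Here
$2n_a=0$, and $M_R$ cannot have a zero on the diagonal.

\emph{$\Z_4$, $\Z_6$, and $\Z_8$.} Take $M_D$ and $M_R$ as in
Eq.~(\ref{hard}), but $M_\ell$ diagonal. Neither ($\alpha$) nor ($\beta$)
holds, hence $|H|\ge6$. Each row of $M_\ell$ has two zeros, so at least two
charges lie outside $H$. Thus $\G=\Z_8$, and exactly two charges lie outside
$H$; let $\delta\neq0$ be their difference. The three rows of $M_\ell$ show
that $d_1-d_2$, $d_2-d_3$, and $d_3-d_1$ are each $\pm\delta$. As their sum
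vanishes, $\delta=0$ or $3\delta=0$, which is impossible.

\emph{$\Z_2\times\Z_4$.} Take $M_\ell$ and $M_D$ as in Eq.~(\ref{hard}), and
let the zeros of $M_R$ be its three diagonal entries. The subgroup
$K=\{g\,|\,2g=0\}$ has four elements and two cosets. The $n_a$ are distinct
and lie outside $K$, hence in one coset. Two of the $d_b$ lie in a common
coset, and the corresponding translates of $\mathcal{N}$ fill a whole coset.
If the third $d_b$ lay in the other coset, we would have $|H|\ge7$, and no
row of $M_\ell$ could have two zeros. So all $d_b$ lie in one coset, and each
row of $M_\ell$ tests three elements of the coset which is not contained
in $H$. Since weights one and two both occur, exactly two elements of this
coset lie outside $H$. The rows $100$ and $010$ require their difference
to equal both $d_2-d_3$ and $d_1-d_3$; signs do not matter in $K$. This
gives $d_1=d_2$, a contradiction, and~(ii) is proved.

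\medskip
A few comments on the scope of these results are in order. The bounds refer
to the worst case, and a given texture may be much cheaper~\cite{tex0,felipe}.
They concern the tree-level mass matrices in the basis in which $\G$ is
diagonal; we do not identify textures related by a change of weak basis.
As in~\cite{tex0}, flavour-changing neutral Yukawa couplings are in general
present, and Goldstone bosons are avoided by breaking $\G$ with scalar terms
of dimension two. Such terms require no symmetry-breaking Yukawa or fermion
mass counterterms, and they allow all VEVs to be non-zero. To see the
latter, take a unit vector $(u_k)$ without vanishing components, put
$\Phi=\sum_ku_k^*\phi_k$, and consider
\begin{equation}
V_\phi=\lambda\Big(\sum_k\phi_k^\dagger\phi_k-v^2\Big)^2
+M^2\Big(\sum_k\phi_k^\dagger\phi_k-\Phi^\dagger\Phi\Big),
\qquad \lambda,\ M^2>0.
\end{equation}
Its quartic part is invariant under $\G$. Its minimum lies at
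$\phi_k=u_k\Phi$ with $\Phi^\dagger\Phi=v^2$, and the only massless modes
are those absorbed by $W^\pm$ and $Z$. An analogous potential works for the
real components of the singlets. The minimum is non-degenerate up to gauge
transformations, so it persists when the other invariant terms are added
with small coefficients.

As a first illustration we realize the textures~(\ref{hard}), for which the
rule of one scalar per entry gives 13 doublets and three singlets. We use
Eq.~(\ref{ladder}) in $\Z_{10}$, with $e=2$ and $\tau=5$:
\begin{equation}
(d_a)=(0,5,2),\quad (n_a)=(2,0,5),\quad (l_a)=(2,7,1),\quad
H=\{0,2,4,5,7,8\}.
\end{equation}
The bilinears have the charges
\begin{equation}
(l_a+d_b)=\begin{pmatrix}2&7&4\\7&2&9\\1&6&3\end{pmatrix},\quad
(n_a+d_b)=\begin{pmatrix}2&7&4\\0&5&2\\5&0&7\end{pmatrix},\quad
(n_a+n_b)=\begin{pmatrix}4&2&7\\2&0&5\\7&5&0\end{pmatrix}.
\end{equation}
With $-H=\{0,2,3,5,6,8\}$ and one singlet of charge $4$, so that
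$S=\{0,4,6\}$, Eq.~(\ref{rules}) reproduces Eq.~(\ref{hard}).

As a second illustration we take Dirac neutrinos with a diagonal $M_\ell$
and with (23) as the only zero of $M_D$. Construction~1 with $t=1$ gives
the $\Z_7$ charges
\begin{equation}
(d_a)=(6,0,1),\quad (n_a)=(1,2,1),\quad (l_a)=(1,3,2),\quad H=\{0,1,2,4\}.
\end{equation}
No $n_a+n_b$ vanishes, so there is no Majorana mass. In both examples the
number of doublets is the smallest possible, and the same doublets can
enforce any non-singular quark textures in addition.

In summary, enforcing texture zeros by an Abelian symmetry does not require
one scalar multiplet per non-zero entry. Quarks and leptons together never
need more than four doublets if the neutrinos are Dirac particles, or six
doublets and two singlets in the seesaw model, and these numbers are
attained. For non-singular textures the seesaw model reaches both optima
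with $\Z_{10}$, which has the smallest possible order. If singular textures
are included, we have shown only that the smallest order lies between 10
and 14; its exact value remains open.

\end{document}
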